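# Uniqueness of Static String Fivebranes

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the static magnetic fivebranes of ten-dimensional supergravity coupled to Yang–Mills theory with any compact gauge group. The transverse space is assumed to be complete in the string metric and to have one end approaching either flat space or the linear dilaton throat. Nothing is assumed about its symmetry, its topology or its other ends. We prove that every solution without a horizon is supersymmetric, and consists of instantons and throats on flat $\mathbb R^4$. Every solution with a horizon is the single black fivebrane, with vanishing Yang–Mills field strength.

## 1. Introduction

The fivebrane solitons of Callan, Harvey and Strominger [1,2] were found by solving first-order supersymmetry conditions in place of the second-order field equations. The result is a large family, built from Yang–Mills instantons and semi-infinite throats. Here we prove the converse: at the two-derivative level, the field equations have no other complete static fivebrane solutions without a horizon.

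There are several reasons to doubt such a statement. First, Yang–Mills theory on $\mathbb R^4$ has finite-action solutions which are neither self-dual nor anti-self-dual [3], and these might lift to fivebranes. Second, a throat is infinitely long, so there is no obvious boundary condition to impose at its far end. Throats of opposite charge or of unfamiliar shape might be held in equilibrium. Third, the round throat might have normalizable deformations which break supersymmetry. We exclude all three possibilities. The same argument shows that the black fivebrane [4,5] can carry no gauge hair and can have no companion.

Under the assumption of supersymmetry, the local form of the solutions is known [6]. Without it, the closest result is that of Gibbons, Ida and Shiromizu [7], who use the conformal method of [8] to prove uniqueness of asymptotically flat black $p$-branes. They admit neither a Yang–Mills field nor extreme objects. Extreme black holes have been classified in Einstein–Maxwell theory [9], using a regular near-horizon geometry which the fivebrane lacks in the Einstein frame. Finite-mass solutions of five-dimensional Einstein–Yang–Mills theory have been excluded under spherical symmetry [10]. We know of no earlier uniqueness theorem that admits fivebrane throats without assuming supersymmetry.

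Our conformal factor is a deformation of the one in [7]. We also borrow the use of Bakry–Émery curvature in static problems from [11], the idea of shielding an unknown end from [12], and a device for proving flatness from Bi [13]. The main new steps are a volume estimate which controls all unknown ends, and a family of conformal metrics with enough scalar curvature to shield them.

Section 2 states the theorem. Sections 3 and 4 derive bounds on the fields. Section 5 constructs the conformal metrics, and Section 6 applies the positive mass theorem to them. The solutions are identified in Section 7, and Section 8 contains some closing remarks.

## 2. Static Fivebranes in Low-Energy String Theory

The bosonic action and Bianchi identity are
$$
S=\int d^{10}x\sqrt{-G}\,e^{-2\phi}\Big(R+4|\nabla\phi|^2-\tfrac12|H|^2-|F|^2\Big),\qquad dH=-\langle F\wedge F\rangle . \tag{2.1}
$$
Norms are those of differential forms, and $\alpha'$ is absorbed in the positive invariant product $\langle\,,\rangle$. This is the action of [1], with $H$ rescaled by two and $\langle\,,\rangle=\frac{\alpha'}{15}\mathrm{Tr}$.

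The $R\wedge R$ term is omitted, as it is for the gauge solution of [1]. For the symmetric solution that term cancels the gauge term, so the metric, dilaton and three-form obey our equations with $F=0$. These are also the NS–NS equations of the type II theories.

By a static fivebrane we mean a solution of the form
$$
ds^2=-V^2dt^2+e^{2w}ds^2(\mathbb R^5)+g ,
$$
where $g,V,w,\phi,H$ and the gauge connection live on a connected oriented four-manifold $M$. We allow $M$ a boundary, which represents non-degenerate horizons. All these fields are smooth up to $\partial M$. In the interior $V>0$, while $V=0$ and $dV\ne0$ on $\partial M$. We require $(M,g)$ to be a complete metric space.

Put
$$
v=\log V,\qquad u=e^{-f}=Ve^{5w-2\phi},\qquad \Delta_f=u^{-1}\nabla^i u\nabla_i .
$$
The field equations give
$$
R_{ij}+\nabla_i\nabla_jf=v_iv_j+5w_iw_j+\tfrac14H_{ikl}H_j{}^{kl}+\langle F_{ik},F_j{}^k\rangle, \tag{2.2}
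$$
$$
\Delta_fv=\Delta_fw=0,\qquad \Delta_ff=-|H|^2-|F|^2,\qquad d(u*H)=0 . \tag{2.3}
$$
We will not need the Yang–Mills equation.

We assume that $M$ has an end $E=\{r\ge r_0\}\subset\mathbb R^4$ of one of two types, labelled by $\sigma$. Fix $1<\tau<2$, and let $O_k(r^s)$ denote a bound which also holds, with the usual gain of powers, for $k$ derivatives of the Cartesian components. In both types $V-1$ and $w$ are $O_2(r^{-\tau})$.

* **Flat end, $\sigma=1$.** Here $g-\delta$ and $\phi$ are $O_2(r^{-\tau})$, $H=O_1(r^{-1-\tau})$ and $F=O(r^{-1-\tau})$.
* **Throat end, $\sigma=0$.** With $Z_0=Q/r^2$ and $Q>0$, both $g/Z_0-\delta$ and $e^{2\phi}/Z_0-1$ are $O_2(r^{-\tau})$. Also $H=*_\delta\, dZ_0+O_1(r^{-3-\tau})$ and $F=O(r^{-2-\tau})$.

In the flat case $\tau>1$ is the usual condition for a well-defined tension. In the throat case it says that the deviation from the weakly coupled end of $\mathbb R\times S^3$ is normalizable. The rest of $M$ is arbitrary.

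**Theorem.** *For any such fivebrane $w=0$, and, after possibly reversing the orientation, one of the following holds.*

*(I) There is no horizon and $V=1$. The space is $M=\mathbb R^4\setminus\Sigma$, where $\Sigma$ is a compact, possibly empty, set of Hausdorff dimension zero, and*
$$
g=Z\delta,\qquad e^{2\phi}=Z,\qquad H=*_\delta\, dZ,\qquad F=*F, \tag{2.4}
$$
$$
Z(X)=\sigma+\frac1{4\pi^2}\int\frac{|F|_\delta^2\,d^4X'}{|X-X'|^2}+\int_\Sigma\frac{d\nu(X')}{|X-X'|^2}. \tag{2.5}
$$
*Here $\nu$ is a finite positive measure. If $M$ has finitely many ends, then $F$ extends to an instanton on $S^4$, and the last term is a finite sum $\sum_i Q_i/|X-X_i|^2$ with $Q_i>0$.*

*(II) There is a single horizon, $F=0$, and for some $r_H>0$ and $Q\ge0$,*
$$
V^2=1-\frac{r_H^2}{r^2},\qquad e^{2\phi}=\sigma+\frac Q{r^2},\qquad g=e^{2\phi}\Big(\frac{dr^2}{V^2}+r^2d\Omega_3^2\Big), \tag{2.6}
$$
*with $H=\pm2\sqrt{Q(Q+\sigma r_H^2)}\;\mathrm{vol}_{S^3}$.*

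The fields (2.4) are the half-supersymmetric ansatz of [1,2], which gives a solution for any instanton and any finite collection of poles. The fields (2.6) are the black fivebrane [4] when $\sigma=1$, and the two-dimensional black hole times $S^3$ [5] when $\sigma=0$. Both alternatives therefore occur.

We record some facts about horizons. Equation (2.2) shows that $\nabla^2V/V$ is locally bounded, so $\nabla^2V=0$ on $\partial M$. Hence $\partial M$ is totally geodesic. The equation $\Delta_fv=0$ then shows that $5w-2\phi$ has vanishing normal derivative there.

## 3. The Geometry of the Interior

Let $S\subset E$ be a large coordinate sphere of radius $R$, and let $C=M\setminus\{r>R\}$ be everything inside it. We use the measure $d\mu=u\,d\mathrm{vol}_g$, for which $\Delta_f$ is symmetric. Although $C$ need not be compact, it is small in this measure.

**Lemma 1.** *For each of $\psi=0,\,-f,\,\pm v,\,\pm w$, the integral $\int_Ce^\psi d\mu$ is finite.*

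*Proof.* Let $\rho$ be the distance from $S$ in $C$. A shortest path from $S$ to an interior point avoids the totally geodesic boundary, so it is a geodesic. Along it, before the cut point, let $J$ be the Jacobian of the normal exponential map, and put
$$
\Theta=-(\log uJ)'=f'-\Delta\rho .
$$
On $S$ the boundary conditions give $\Theta=u^{1/2}(2+\sigma+o(1))/R>0$. The Riccati inequality $(\Delta\rho)'\le-\frac13(\Delta\rho)^2-\mathrm{Ric}(\nabla\rho,\nabla\rho)$, together with (2.2), gives
$$
\Theta'\ge\tfrac13(f'-\Theta)^2+v'^2+5w'^2 . \tag{3.1}
$$
Thus $\Theta$ stays positive, and each $\psi$ in the list obeys
$$
\psi'\le\sqrt{3\Theta'}\le\frac{\Theta'}{\Theta}+\frac34\Theta .
$$
It follows that $\big(\log(e^\psi uJ/\Theta)\big)'\le-\Theta/4$. Hence
$$
e^\psi uJ\le c\,\Theta\exp\Big(-\tfrac14\int_0^\rho\Theta\Big),
$$
with $c$ uniform over $S$. The integral of the right side along the geodesic is at most $4c$. Integrating over $S$ finishes the proof. ∎

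One consequence is that $M$ is simply connected. Otherwise we could apply Lemma 1 to the universal cover, using one lift of $E$. The region $C$ would then contain a second lift of $E$, which has infinite measure.

The next lemma is a version of Yau's Liouville argument [14].

**Lemma 2.** *Let $\Delta_f\psi\ge0$ weakly in the interior of $M$.*

*(a) Suppose that $\psi\le c$ on $S$, and that $(\psi-c)_+$ is locally Lipschitz on $C$ and lies in $L^2(C,d\mu)$. Then $\psi\le c$ on $C$.*

*(b) If $\partial M=\emptyset$ and $\psi$ is smooth and bounded on $C$, then $\int_C\Delta_f\psi\,d\mu$ equals the outward flux of $u\nabla\psi$ through $S$.*

*Proof.* By completeness, the cutoffs $\zeta_j=\min\{1,(2-\rho/j)_+\}$ have compact support in $C$. They satisfy $|\nabla\zeta_j|\le1/j$.

For (a), test the inequality with $\zeta_j^2(\psi-c)_+$. There is no term from $\partial M$, because $u$ vanishes there. We obtain
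$$
\int_C\zeta_j^2|\nabla(\psi-c)_+|^2d\mu\le\frac4{j^2}\int_C(\psi-c)_+^2d\mu\longrightarrow0 .
$$
So $(\psi-c)_+$ is constant, and it vanishes on $S$.

For (b), add a constant to make $\psi$ positive on $C$. Testing with $\zeta_j^2\psi$ and using $\mu(C)<\infty$ shows that $\nabla\psi\in L^2(C,d\mu)$. Now test with $\zeta_j^2$. The term containing $\nabla\zeta_j$ tends to zero. ∎

Part (a) uses only completeness, so it holds for any complete metric and weight.

By (2.3), the functions $\log u$, $v$ and $\pm w$ are subharmonic, and Lemma 1 supplies the integrability needed in Lemma 2(a). For $\log u$ we find that $u\le U:=\max_Su$ on $C$. For the others we let $R\to\infty$ and find
$$
w=0,\qquad V\le1 .
$$
If there is no horizon, the argument applies to $-v$ as well, and $V\equiv1$. If there is a horizon, the strong maximum principle gives $V<1$.

## 4. The Axion and the Dilaton

Since $M$ is simply connected, $u*H=d\chi$ for a function $\chi$ which is smooth up to $\partial M$. It is convenient to use the combinations
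$$
x=u+\chi,\qquad y=u-\chi,
$$
and the Einstein metric
$$
h=ug .
$$
For both types of end, $h=\delta+O_2(r^{-\tau})$. In this section and the next, norms and Laplacians refer to $h$ unless indicated. Note that $\Delta_h=u^{-1}\Delta_f$.

The Bianchi identity reads $\mathrm{div}_g(u^{-1}\nabla\chi)=|F^+|_g^2-|F^-|_g^2$, where $F^\pm$ are the self-dual and anti-self-dual parts of $F$. Combining it with (2.3) gives
$$
\Delta\log u=\frac{|\nabla(x-y)|^2}{4u^2}+u|F|^2,\qquad \Delta v=0, \tag{4.1}
$$
$$
\Delta x=\frac{|\nabla x|^2}u+2u^2|F^+|^2,\qquad \Delta y=\frac{|\nabla y|^2}u+2u^2|F^-|^2 . \tag{4.2}
$$

For the Einstein equation we use
$$
\mathrm{Ric}_h=\mathrm{Ric}_g+\nabla_g^2f+\tfrac12df^2+\tfrac12(\Delta_ff)g,\qquad \tfrac14H_{ikl}H_j{}^{kl}=\tfrac12\big(|H|_g^2\,g_{ij}-u^{-2}\chi_i\chi_j\big).
$$
Then (2.2) becomes
$$
\mathrm{Ric}_h=\frac{dx\,dy}{2u^2}+dv^2+uT,\qquad T_{ij}=\langle F_{ik},F_j{}^k\rangle-\tfrac12|F|^2h_{ij}. \tag{4.3}
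$$
The product $dx\,dy$ is symmetrized. The tensor $T$ is traceless, and it vanishes when $F$ is self-dual.

We fix the additive constant in $\chi$ so that $y\to0$ at infinity in $E$. For a flat end this is clearly possible, and then $y$ and $x-2$ are $O_2(r^{-\tau})$.

For a throat end the boundary conditions give at first only $y=O_2(r^{2-\tau})$. However, (4.2) then shows that the flat Laplacian of $y$ is $O(r^{-2\tau})$. Subtracting the Newtonian potential of this source leaves a harmonic function of sublinear growth on an exterior domain. Such a function tends to a constant. After fixing the constant we have
$$
y=O_1(r^{2-2\tau})\qquad(\sigma=0). \tag{4.4}
$$

We can now bound $x$ and $y$. Since $u\le U$ on $C$, equation (4.2) shows that $-e^{-x/U}$ and $-e^{-y/U}$ are subharmonic there. They are bounded above, so by Lemma 2(a) the suprema of $x$ and $y$ on $C$ are attained on $S$. Letting $R\to\infty$ gives
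$$
y\le0,\qquad\sigma x\le2 . \tag{4.5}
$$
Because $x+y=2u$, it follows that $x\ge0$ and $2+\sigma y\ge0$, with strict inequality in the interior.

Finally, define the mass of an asymptotically Euclidean metric $k$ by
$$
m(k)=\lim_{r\to\infty}\oint(\partial_jk_{ij}-\partial_ik_{jj})\,n^i .
$$
If $k$ tends to a constant multiple of $\delta$, we first divide by that constant. The mass is also a fixed multiple of $\lim\oint(\mathrm{Ric}-\frac12Rk)(r\partial_r,n)$ [15]. By (4.3) and (4.4), $\mathrm{Ric}_h=O(r^{-2-2\tau})$ for both types of end. Therefore
$$
m(h)=0 . \tag{4.6}
$$

## 5. A Family of Conformal Metrics

The scalar curvature of $h$ has no definite sign, and $h$ need not be complete. We deal with both problems by a conformal transformation.

Let $\ell_1(x)$, $\ell_2(y)$ and $\ell_3(V)$ be affine functions which are positive on the values taken by the fields. Define
$$
e^\alpha=\frac{\ell_1\ell_2}u,\qquad e^\beta=\frac{\ell_3^2}V,\qquad p=\frac{2u\ell_1'}{\ell_1}-1,\qquad q=\frac{2u\ell_2'}{\ell_2}-1 .
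$$
From (4.1) and (4.2),
$$
\nabla\alpha=\frac{p\nabla x+q\nabla y}{2u},
$$
$$
\Delta\alpha=\frac{2\nabla x\cdot\nabla y-p^2|\nabla x|^2-q^2|\nabla y|^2}{4u^2}+u\big(p|F^+|^2+q|F^-|^2\big).
$$
Similarly, $\Delta v=0$ gives $\Delta\beta+\frac12|\nabla\beta|^2=\frac12|\nabla v|^2$.

Now set
$$
k=\Omega^2h,\qquad \log\Omega=\frac\alpha6+\frac\beta3,\qquad\omega=\frac{\alpha-\beta}3 .
$$
The scalar curvature of $k$ is given by $\Omega^2R_k=R_h-\Delta\alpha-2\Delta\beta-\frac16|\nabla\alpha+2\nabla\beta|^2$. We insert the trace of (4.3) and the identity
$$
\tfrac16|\nabla\alpha+2\nabla\beta|^2=\tfrac12|\nabla\alpha|^2+|\nabla\beta|^2-3|\nabla\omega|^2 .
$$
The result is
$$
\Omega^2R_k=3|\nabla\omega|^2+\frac{|p\nabla x-q\nabla y|^2}{8u^2}-u\big(p|F^+|^2+q|F^-|^2\big). \tag{5.1}
$$
Every term is non-negative if $p,q\le0$. The first term will play a special role, because
$$
e^{2\omega}k=\ell_1\ell_2\,g . \tag{5.2}
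$$
Thus the scalar curvature of $k$ controls the conformal factor which relates $k$ to the complete string metric.

Let $Y$ be the double of $M$ along $\partial M$, or $M$ itself if there is no horizon. For $0<\epsilon\le1$ we make the following choices on the two sheets.

| | $\ell_1$ | $\ell_2$ | $\ell_3$ |
|---|---|---|---|
| first sheet | $x+\epsilon$ | $2+\epsilon+\sigma y$ | $1+\epsilon+V$ |
| second sheet | $2+\epsilon-\sigma x$ | $\epsilon-y$ | $1+\epsilon-V$ |

By (4.5) and $V\le1$, every entry is at least $\epsilon$. On the first sheet
$$
p=\frac{y-\epsilon}{x+\epsilon}\le0,\qquad q=\frac{\sigma x-2-\epsilon}{2+\epsilon+\sigma y}\le0 . \tag{5.3}
$$
On the second sheet $\ell_1',\ell_2'\le0$, so $p,q\le-1$.

The two sheets fit together. Extend $g,\phi,\chi$ evenly and $V,u$ oddly across $\partial M$, using Gaussian normal coordinates. These extensions are locally $C^{2,1}$, by the facts at the end of Section 2 and because $d\chi=0$ on $\partial M$. With $N=(\chi+u+\epsilon)(2+\epsilon+\sigma u-\sigma\chi)$, both sheets are described by
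$$
k_\epsilon=N^{1/3}(1+\epsilon+V)^{4/3}e^{-4\phi/3}g,\qquad e^{3\omega_\epsilon}=\frac{Ne^{2\phi}}{(1+\epsilon+V)^2}.
$$
So $k_\epsilon$ and $\omega_\epsilon$ are $C^{2,1}$ on $Y$, and (5.1) and (5.2) give
$$
R_{k_\epsilon}\ge3|\nabla\omega_\epsilon|_{k_\epsilon}^2,\qquad e^{2\omega_\epsilon}k_\epsilon\ge\epsilon^2g . \tag{5.4}
$$
In the interior of the first sheet, the family extends smoothly to $\epsilon=0$.

On the end $E$ of the first sheet, $k_\epsilon$ is asymptotically Euclidean up to a constant factor, uniformly for $0\le\epsilon\le1$. By (5.1) its scalar curvature is $O(r^{-2-2\tau})$. Its mass is
$$
m(k_\epsilon)=m(h)-\lim\oint\partial_r(\alpha+2\beta).
$$
The flux of $v$ converges, and $\nabla\beta=\big(-\frac{\epsilon}{2+\epsilon}+O(r^{-\tau})\big)\nabla v$. So $\beta$ contributes $O(\epsilon)$.

For a flat end, the fluxes of $x$ and $y$ converge by (4.2), while $p$ and $q$ are $-\frac\epsilon{2+\epsilon}+O(r^{-\tau})$. For a throat end, $e^\alpha=(2+\epsilon)\big(2+(\epsilon-y)/u\big)$. Here $\nabla(1/u)=O(r^{-3})$, and $\nabla(y/u)=O(r^{-1-2\tau})$ by (4.4). In both cases $\alpha$ also contributes $O(\epsilon)$, and (4.6) gives
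$$
m(k_\epsilon)=O(\epsilon). \tag{5.5}
$$

## 6. The Positive Mass Approach

We use the positive mass theorem with boundary, in the following form [16, Theorem 1.3]. Let $(k,K)$ be a complete asymptotically flat initial data set of dimension $3\le n\le7$, locally of class $C^{2,\alpha}\times C^{1,\alpha}$, with compact boundary. Suppose that it obeys the dominant energy condition. Suppose also that $\mathcal H+\mathrm{tr}_\partial K\le0$ on the boundary, where $\mathcal H$ is the mean curvature with respect to the normal pointing into the manifold. Then the ADM energy is non-negative. No spin structure is required.

Following the strategy of [12], we use $K$ to hide the unknown ends.

**Lemma 3.** *Let $k$ and $\omega$ be locally $C^{2,1}$ on $Y$. Let $k$ be smooth and asymptotically Euclidean on $E$, with integrable scalar curvature there. Suppose that $e^{2\omega}k$ is complete and that $R_k\ge|\nabla\omega|_k^2$, with strict inequality on some coordinate sphere $S\subset E$. Then $m(k)\ge0$.*

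*Proof.* If the region inside $S$ is compact, apply the quoted theorem with $K=0$. Otherwise smooth the distance from $S$ in the metric $e^{2\omega}k$. This gives a smooth proper function $\rho\ge0$ on the inside region, vanishing only on $S$, with $|\nabla\rho|_k\le2e^\omega$.

Choose $\rho_1>0$ so that $R_k>|\nabla\omega|^2$ on $\{\rho\le\rho_1\}$. Let $\zeta(\rho)$ be a cutoff equal to $0$ near $\rho=0$ and to $1$ for $\rho\ge\rho_1$. For a large regular value $L$ of $\rho$, put
$$
\Lambda=\frac{12\,e^\omega\zeta(\rho)}{L-\rho},\qquad K=-\frac\Lambda3\,k ,
$$
and set $\Lambda=0$ outside $S$. The dominant energy condition for $(k,K)$ reads
$$
R_k+\tfrac43\Lambda^2\ge2|\nabla\Lambda| .
$$
Where $\rho_1\le\rho<L$ we have
$$
2|\nabla\Lambda|\le2\Lambda|\nabla\omega|+\tfrac13\Lambda^2\le|\nabla\omega|^2+\tfrac43\Lambda^2,
$$
so the condition holds. Where $\rho\le\rho_1$, the quantity $|\nabla\Lambda|$ is $O(1/L)$, and the condition holds for large $L$ by the strict inequality.

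Cut the manifold off at $\rho=L'$, just below $L$, and keep the component containing $E$. On the new boundary $\mathcal H+\mathrm{tr}_\partial K=\mathcal H-\Lambda$. As $L'\to L$, the mean curvature stays bounded and $\Lambda\to\infty$. The quoted theorem therefore applies. ∎

We now show that the right side of (5.1) vanishes at $\epsilon=0$ in the interior of the first sheet. Put
$$
P_\epsilon=R_{k_\epsilon}-|\nabla\omega_\epsilon|_{k_\epsilon}^2\ge0 .
$$
Suppose that $P_0>0$ on a closed interior ball $B$. We will use this positivity to lower the mass by an amount independent of $\epsilon$.

For this we need a smooth bounded function $G\ge0$, supported in the interior of the first sheet, with two properties. It should equal $r^{-2}+r^{-3}$ far out in $E$. It should also obey $\Delta_{k_\epsilon}G\ge0$ outside $B$, for all $0\le\epsilon\le1$.

Since $\tau>1$, the function $r^{-2}+r^{-3}$ is strictly subharmonic for all these metrics at large $r$. Cut it off across an annulus in that region, and call the result $G_1$. Next take a smooth connected domain $D$, with compact closure in the interior of $M$, which contains $B$ and the closed annulus. Choose a Morse function $s$ which is positive in $D$ and vanishes on $\partial D$, with $ds\neq0$ there. Move its critical points into the interior of $B$ by a diffeomorphism. For large $\lambda$, the function $G_2=e^{-\lambda/s}$ is strictly subharmonic on $D$ away from the interior of $B$, for all $\epsilon$. It extends smoothly by zero. Then $G=G_1+cG_2$ has both properties when $c$ is large.

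Consider $k'=(1-\kappa G)^2k_\epsilon$ for small $\kappa>0$. We have
$$
(1-\kappa G)^2\big(R_{k'}-|\nabla\omega_\epsilon|^2_{k'}\big)=P_\epsilon+\frac{6\kappa\,\Delta_{k_\epsilon}G}{1-\kappa G}.
$$
Fix $\kappa$ so that $\kappa G\le\frac12$ and the right side is positive on $B$ for all small $\epsilon$. The right side is then non-negative everywhere, and it is positive on large spheres. By (5.4), $e^{2\omega_\epsilon}k'$ is complete. Lemma 3 gives $m(k')\ge0$. But by (5.5),
$$
m(k')=m(k_\epsilon)-24\pi^2\kappa=O(\epsilon)-24\pi^2\kappa ,
$$
which is negative for small $\epsilon$. This contradiction shows that $P_0\equiv0$.

Each term of (5.1) therefore vanishes at $\epsilon=0$. In particular $\alpha-\beta$ is constant. Both $e^\alpha$ and $e^\beta$ tend to $4$ at infinity, so they are equal. Subtracting $4$ from each gives a second form of this relation:
$$
\frac{x(2+\sigma y)}u=\frac{(1+V)^2}V,\qquad \frac{-y(2-\sigma x)}u=\frac{(1-V)^2}V . \tag{6.1}
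$$
The remaining terms give
$$
p\,dx=q\,dy,\qquad pF^+=qF^-=0,\qquad\text{where}\quad p=\frac yx,\quad q=\frac{\sigma x-2}{2+\sigma y}. \tag{6.2}
$$

## 7. Identification of the Solutions

### Solutions with a horizon

Here $V<1$, so (4.5) and (6.1) give $y<0$ and $\sigma x<2$ in the interior. Then $p,q\neq0$, and (6.2) gives $F=0$. Put
$$
\xi=\frac{2-\sigma x}x,\qquad\eta=\frac{-y}{2+\sigma y},\qquad z=\frac{1-V}{1+V}.
$$
Equation (6.1) gives $\xi\eta=z^2$, and (6.2) gives $d\xi/\xi=d\eta/\eta$. So $\xi=\lambda z$ and $\eta=z/\lambda$ for a constant $\lambda>0$. Solving for $x$ and $y$ yields
$$
u=\frac{1-z^2}{(\sigma+\xi)(1+\sigma\eta)},\qquad e^{2\phi}=\frac Vu=\sigma+\frac{(\lambda-\sigma)^2}{4\lambda}(1-V^2), \tag{7.1}
$$
$$
\frac{dx\,dy}{u^2}=\frac{4\,dz^2}{(1-z^2)^2}=dv^2 .
$$
Thus $\mathrm{Ric}_h=\frac32dv^2$ and $\Delta_hv=0$. These are the static vacuum Einstein equations for the lapse $V$ and the spatial metric $g_0=h/V=e^{-2\phi}g$.

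The metric $g_0$ is complete, since $e^{2\phi}$ is bounded above, and it has a flat end. For a vacuum solution $f=-v$, and (3.1) gives $\Theta'\ge\Theta^2/4$. Every minimizing geodesic from $S$ therefore has bounded length, and $C$ is compact. In harmonic coordinates for $h$, the two vacuum equations improve the decay in the usual way, to $h=\delta+O(r^{-3})$ and $V=1-c/r^2+O(r^{-3})$.

A static vacuum solution with these asymptotics, a compact interior and a non-degenerate, possibly disconnected, horizon is the Schwarzschild–Tangherlini solution [17]. Together with (7.1) this gives (2.6). Since $\chi$ is a function of $r$, the form $H$ is a constant multiple of $\mathrm{vol}_{S^3}$, and (2.3) fixes the constant. This is case (II).

### Solutions without a horizon

Now $V=1$, and (6.1) says that $y(2-\sigma x)=0$. By (4.2), (4.5) and the strong maximum principle, one factor vanishes identically. For $\sigma=0$ it must be $y$. For $\sigma=1$ the two factors are exchanged, up to sign, by reversing the orientation. We may therefore take $y\equiv0$.

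Put $Z=1/u=e^{2\phi}$. Equations (4.2) and (4.3) become
$$
F^-=0,\qquad H=*_hdZ,\qquad\Delta_hZ=-|F|_h^2,\qquad\mathrm{Ric}_h=0 . \tag{7.2}
$$
It remains to show that $(M,h)$ is an open subset of flat space. Some care is needed because $h$ may be incomplete.

We first construct global harmonic functions $X^1,\dots,X^4$. Take harmonic coordinates far out in $E$ [18] and cut them off. The resulting error in the Laplace equation has compact support. Remove it by minimizing the Dirichlet functional over the completion of $C_c^\infty(M)$, on which the Sobolev inequality of $E$ controls the $L^4(E)$ norm. The correction has finite energy, and by elliptic estimates it is $O(r^{-1})$, with corresponding decay of its derivatives. So the $X^i$ have finite energy on $C$, and they are again asymptotically Euclidean coordinates far out in $E$.

Put $W=\sum_i|\nabla X^i|_h^2$. In harmonic coordinates the mass integrand is $\frac12\partial_rh^{ii}$, up to terms which do not contribute. So the flux of $W$ at infinity is $2m(h)=0$. Bochner's formula gives $\Delta_hW=2\sum_i|\nabla^2X^i|^2$. To integrate this identity we need to know that $W$ is bounded.

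As in [13], consider the metrics $g_\epsilon=(1+\epsilon Z)h$. They are complete, since $g_\epsilon\ge\epsilon g$. With $s=\frac12\log(1+\epsilon Z)$, equation (7.2) gives $\Delta_hs\le-2|\nabla s|_h^2$, and hence
$$
\mathrm{Ric}_{g_\epsilon}+2\nabla^2_{g_\epsilon}s=-2\,ds^2-(\Delta_hs)h\ge0 .
$$
For the weight $e^{-2s}$, the Laplacian of $g_\epsilon$ is $e^{-2s}\Delta_h$, so the $X^i$ are still harmonic. By the weighted Bochner formula and Kato's inequality, $|dX|_{g_\epsilon}=e^{-s}W^{1/2}$ is subharmonic. Its weighted $L^2$ norm on $C$ is the finite energy found above. Lemma 2(a) with $R\to\infty$ gives $W\le4(1+\epsilon Z)$, and so $W\le4$.

Lemma 2(b) now gives $\int_M\Delta_hW=0$. The forms $dX^i$ are therefore parallel, and $X:(M,h)\to\mathbb R^4$ is a local isometry.

The rest is potential theory, in the spirit of [19]. Fix $a\in\mathbb R^4$, and let $\Phi$ be a smooth superharmonic function on $\mathbb R^4$ which equals $|X-a|^{-2}$ outside a small ball about $a$. If the ball is small enough, two preimages of $a$ would each contribute $4\pi^2$ to $-\int_M\Delta_h(\Phi\circ X)$. By Lemma 2(b), this integral is the flux at infinity, which is $4\pi^2$. So $X$ is injective, and $M=\mathbb R^4\setminus\Sigma$ with $\Sigma$ compact.

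The functions $1-\zeta_j$, extended by zero outside $C$, equal one near $\Sigma$. Their Dirichlet energy is at most $\mu(C)/j^2$, so $\Sigma$ has zero capacity. The positive superharmonic function $Z$ therefore extends across $\Sigma$, and its Riesz decomposition is (2.5). The total source $\bar\nu=\nu+|F|^2d^4X/4\pi^2$ is finite, because the flux of $Z$ through a large sphere is finite.

Let $a\in\Sigma$, and suppose that $\bar\nu(B_t(a))\le ct^d$ for small $t$, with $0<d<2$. The mean of $Z$ over the sphere of radius $t$ about $a$ is
$$
\sigma+2\int_t^\infty\bar\nu(B_{t'}(a))\,t'^{-3}dt'=O(t^{d-2}).
$$
By Jensen's inequality, $Z^{1/2}$ is then integrable along some straight segment from a point of $M$ to $a$. Following this segment until it first meets $\Sigma$, we leave $M$ in finite $g$-length. This contradicts completeness. Hence
$$
\limsup_{t\to0}\,t^{-d}\,\bar\nu(B_t(a))=\infty\qquad\text{for all }a\in\Sigma\text{ and }0<d<2 . \tag{7.3}
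$$
By the Vitali covering lemma, $\Sigma$ has Hausdorff dimension zero.

In particular $\Sigma$ is totally disconnected, so distinct points of $\Sigma$ give distinct ends of $M$. If there are finitely many ends, $\Sigma$ is finite. The self-dual field has finite action, so it extends over $\Sigma$ and over infinity by Uhlenbeck's theorem [20]. Then (7.3) forces $\nu$ to have a positive atom at each point of $\Sigma$. This is case (I), and the theorem is proved. ∎

For $F=0$, flux quantization can replace the assumption of finitely many ends. By (7.3), each non-empty open and closed subset of $\Sigma$ carries positive charge. Quantization makes this charge at least $\alpha'$, and the total charge is finite, so $\Sigma$ is finite.

## 8. Conclusion

We have shown that, for complete static fivebranes without horizons, the supersymmetric ansatz of [1] follows from the field equations. Several consequences are immediate. The non-self-dual Yang–Mills fields of [3] do not lift to complete fivebranes. A fivebrane and an anti-fivebrane cannot be in static equilibrium, whatever the geometry of their throats. A black fivebrane cannot be in equilibrium with an instanton, a throat or a second horizon. Finally, the complete, horizonless, normalizable deformations of the round throat within our ansatz are exactly the supersymmetric configurations (2.4) with $\sigma=0$.

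The global hypotheses cannot simply be dropped. Without completeness, one may smear the poles of $Z$ over a circle or a sphere. If the sphere at infinity is replaced by a quotient, one may replace $\mathbb R^4$ by the Eguchi–Hanson space.

The theorem concerns the two-derivative equations and magnetic fields. We have not treated fundamental string charge or rotation. Nor have we treated the $R\wedge R$ term when it fails to cancel. That term acts like a gauge field with a negative inner product, and so it spoils the signs in (4.2) and (5.1). Whether it permits new solutions with curvature of order $1/\alpha'$ remains open.
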